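# Optimal biasing of quantum trajectories for sensing at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuously monitored quantum sensor delivers its information through a measurement record, whose statistics can be reshaped by engineering the coupling to the probes. Such biasing of quantum trajectories was recently shown numerically to raise the Fisher information. In this work we solve the underlying optimization problem. We give a necessary and sufficient condition for a biased ensemble, with arbitrary time correlations, to be generated at a working point by controls that do not depend on the unknown parameter. We then determine every curve that the Fisher information can trace in time. A single qubit whose decay rate falls as $2/t$ keeps one quarter of the Heisenberg limit in its record at all times simultaneously, whereas the earlier biases, at fixed strength, give at most linear growth. No larger fraction can be sustained, even with entanglement, feedback and collective measurements of the output, and protocols that repeatedly measure and reset the sensor sustain less than $0.204$. The factor $1/4$ remains exact for every finite-dimensional noisy channel that admits Heisenberg scaling.

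## I. Introduction

Quantum metrology seeks the best precision with which a parameter can be inferred from a quantum system. When the duration $T$ of the experiment is fixed in advance, the answer is well understood. The Fisher information (FI) of a noiseless sensor can reach the Heisenberg limit, proportional to $T^2$ [1], and asymptotically tight bounds are known for noisy sensors [2,3]. Reaching the Heisenberg limit, however, requires a sensor that reveals nothing before the last instant.

A continuously monitored sensor works differently. It interacts with a stream of ancillas [4], and their measurement produces a trajectory that can be consulted at any time [5]. For given dynamics, the information can be retrieved with decoders or adaptive measurements [6–8], and for mixing dynamics it grows linearly in time [9]. Lee *et al.* [10] and Direkci *et al.* [11] obtain $T^2$ scaling by tuning a constant coupling to a known $T$, but the growth becomes linear if the run continues. Oh, Lie and Lim [12] balance the information in the sensor against that in the record to attain the optimal linear rate under relaxation.

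Closest to our work, Ilias [13] proposed to raise the FI by engineering the system–ancilla interaction, using the quantum Doob transform [14,15]. That paper gives a "global" algorithm for a known number of collisions and a "local" one that does not need this number, and tests both numerically on a qubit. It leaves open the role of time-correlated biases, precision beyond shot noise in many-body sensors, and the comparison with adaptive strategies.

In this article, we optimize over all parameter-independent interactions. Theorem 1 identifies the biased ensembles that can be generated, and Theorem 2 the attainable FI curves. Theorem 3 solves the "local" problem. For the qubit of Ref. [13] it gives $F_n=n(n+2)\Delta t^2$ after every number $n$ of collisions, and shows that no protocol can exceed this curve at one time without falling below it at another. To our knowledge, neither the two characterizations nor this limit were known.

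## II. Collision models with engineered interactions

We estimate the parameter $\omega$ in the Hamiltonian $\omega\hat X$ of a finite-dimensional sensor. We shift $\hat X$ so that its extreme eigenvalues are opposite, and define

$$\delta=2\|\hat X\|\,\Delta t>0,$$

where $\Delta t$ is the duration of a collision. In the toy model of Ref. [13], a qubit meets ancilla qubits prepared in the ground state $|0\rangle$ through

$$\hat H=\omega\,\hat\sigma_x\otimes\hat 1+\sqrt{\Gamma/\Delta t}\;\hat S,\qquad \hat S=\hat\sigma_+\otimes\hat\sigma_-+\hat\sigma_-\otimes\hat\sigma_+ .\tag{1}$$

Here $\delta=2\Delta t$, and the Kraus operators are $K_m=\langle m|e^{-i\hat H\Delta t}|0\rangle$.

We call a *protocol* any scheme of the following kind. In each collision, the sensor, a quantum memory and a fresh ancilla evolve under $\omega\hat X$ plus an arbitrary control Hamiltonian, which may include instantaneous gates. The ancilla then leaves and is measured, with outcome $m_n$. The controls may depend on earlier outcomes and on a working point $\omega_0$. Neither they nor the initial state may depend on $\omega$.

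The memory is finite at each step but may grow. It can therefore hold purifications, discarded systems and the copies of outcomes used for feedback, so we may take all states pure and all collisions unitary. If $U(t)$ is the propagator within a collision, then $U=U(\Delta t)$ obeys

$$\partial_\omega U=-iUh,\qquad h=\int_0^{\Delta t}U(t)^\dagger\hat XU(t)\,dt,\qquad\|h\|\le\delta/2 .\tag{2}$$

Our figure of merit is that of Ref. [13], the FI of the first $n$ outcomes:

$$F_n=\sum_{k=1}^n\mathbb E\,\xi_k^2,\qquad\xi_k=\partial_\omega\log P_\omega(m_k|m_{k-1},\dots,m_1).\tag{3}$$

The sensitivity of a single trajectory is $(\sum_k\xi_k)^2$. Unless stated otherwise, expectations and derivatives, also written with a dot, are evaluated at $\omega_0$. Records of zero probability are omitted.

We also use the quantum Fisher information (QFI) $Q_n$ of the first $n$ departed ancillas. The QFI bounds the FI of every measurement, does not increase under channels, and equals $4(\|\dot\psi\|^2-|\langle\psi|\dot\psi\rangle|^2)$ for a pure state [16]. Thus $Q_n\ge F_n$, the sequence $Q_n$ is nondecreasing, and a bound on $Q_n$ covers every decoder.

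All our constructions use one effective qubit. Let $|0\rangle$ and $|1\rangle$ be the normalized sum and difference of two extreme eigenvectors of $\hat X$. With the offset $-\omega_0\hat X$, one interval of free evolution acts as $W=e^{-i\epsilon\delta\hat\sigma_x/2}$, where $\epsilon=\omega-\omega_0$. Hence

$$|\psi[r]\rangle:=|0\rangle-\tfrac{i}{2}\epsilon r|1\rangle,\qquad W|\psi[r]\rangle=|\psi[r+\delta]\rangle+O(\epsilon^2).\tag{4}$$

The number $r^2$ is the QFI stored in the sensor.

## III. Optimal biasing of trajectories

The biased ensembles of Ref. [13] are

$$\tilde P_\omega(\boldsymbol m)\propto e^{-s\sum_{n=1}^Nb_nm_n}P_\omega(\boldsymbol m),\qquad b_n=\pm1,\quad m_n\in\{0,1\}.\tag{5}$$

They arise from Kraus operators $e^{-sb_nm/2}G_nK_mG_{n-1}^{-1}$ in which, as noted there, the matrices $G_n$ depend on $\omega$. This family has two limitations, proved in Appendix A.

**Proposition 1.** *Consider the toy model with $\Gamma=\Delta t=1$.*

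*(a) At $\omega_0=10$, the value used in Ref. [13], the FI of Eq. (5) is at most $C(s)N$, uniformly in $N$, the $b_n$ and the initial state.*

*(b) For other choices of $\omega_0$ and $s$, the FI of Eq. (5) exceeds the Heisenberg limit $\delta^2N^2$, so no protocol generates the ensemble.*

We therefore need more general ensembles, together with a test of whether they are physical. Take any differentiable target family $\tilde P_\omega$ on records of length $N$ over a finite alphabet. We say that a protocol *generates* it if the two distributions have the same value and first derivative at $\omega_0$. They then share all trajectory probabilities, all sensitivities and the FI.

Let $\xi_n$ be the conditional scores of the target, let $\mathbb E_n$ be its average given the first $n$ outcomes, and write $[x]_+=\max(x,0)$. Define a function $R_n$ of the first $n$ outcomes by the backward recursion

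$$R_N=0,\qquad R_{n-1}=\Big[\sqrt{\mathbb E_{n-1}(\xi_n^2+R_n^2)}-\delta\Big]_+ .\tag{6}$$

**Theorem 1.** *A target ensemble can be generated if and only if $R_0=0$. In that case, the effective qubit with classical feedback suffices.*

Necessity is proved in Appendix B. For sufficiency, start in $|0\rangle$ and, after each free evolution $W$, apply the measurement

$$M_m=\sqrt{p_m}\left[|0\rangle\langle0|+\frac{i\xi_n|0\rangle+R_n|1\rangle}{R_{n-1}+\delta}\langle1|\right].\tag{7}$$

Here $p_m$ is the target's conditional probability at $\omega_0$, and $\xi_n,R_n$ are evaluated at $m_n=m$. Since $\mathbb E_{n-1}\xi_n=0$, we have $\sum_mM_m^\dagger M_m=\hat1-\gamma|1\rangle\langle1|$, and Eq. (6) gives $\gamma\ge0$. We complete the measurement with $\sqrt\gamma|0\rangle\langle1|$, reported as any allowed outcome. This branch has probability $O(\epsilon^2)$. On the others,

$$M_mW|\psi[R_{n-1}]\rangle=\sqrt{p_m}\,(1+\epsilon\xi_n/2)\,|\psi[R_n]\rangle+O(\epsilon^2).\tag{8}$$

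Iterating from $R_0=0$ gives the target probabilities and scores.

A special case needs no feedback. In the *exchange protocol*, we apply $e^{-i\alpha_n\hat S}$ after each $W$ and measure the ancilla in the basis $(|0\rangle-m|1\rangle)/\sqrt2$, with $m=\pm1$. Its Kraus operators are

$$M_m=\tfrac1{\sqrt2}\big[|0\rangle\langle0|+(im\sin\alpha_n|0\rangle+\cos\alpha_n|1\rangle)\langle1|\big].\tag{9}$$

This protocol matches the information of any other at all times.

**Theorem 2.** *For a finite or infinite sequence $0=\Phi_0\le\Phi_1\le\cdots$, the following are equivalent.*

*(i) Some protocol has $Q_n\ge\Phi_n$ for all $n$.*

*(ii) There are numbers $r_n\ge0$ with*

$$r_0=0,\qquad r_n^2=(r_{n-1}+\delta)^2-(\Phi_n-\Phi_{n-1}).\tag{10}$$

*(iii) An exchange protocol has $F_n=\Phi_n$ for all $n$.*

Appendix B shows that (i) implies (ii). Given (ii), choose $\alpha_n\in[0,\pi/2]$ with

$$\cos\alpha_n=\frac{r_n}{r_{n-1}+\delta}.\tag{11}$$

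Then Eq. (8) holds with $r_n$ in place of $R_n$, with $p_m=1/2$, and with $\xi_n=m_n\sqrt{\Phi_n-\Phi_{n-1}}$. This proves (iii), which implies (i).

*"Global" optimization* – Summing Eq. (10) gives

$$\Phi_n+r_n^2=\sum_{k=0}^{n-1}(2\delta r_k+\delta^2).\tag{12}$$

Since $r_k\le k\delta$, we recover the known optimum $F_N=\delta^2N^2$ [1], and see that it forces $F_n=0$ for all $n<N$. Theorem 2 also treats runs whose length is known only statistically, for example because the apparatus may lose its quantum state without warning.

**Corollary 1.** *Let the run end at an unannounced step $N\ge1$, independent of $\omega$ and of the record, with $\mathbb EN^2<\infty$. Put $\pi_n=\Pr(N=n)$, $w_n=\Pr(N>n)$ and*

$$u_n=[\,n-w_n/\pi_n\,]_+ ,$$

*with $u_n=0$ if $\pi_n=0$. Every protocol has $\mathbb EQ_N\le\delta^2\,\mathbb Eu_N^2$. If $u_n$ is nondecreasing up to the largest possible $N$, the choice $r_n=\delta(n-u_n)$ gives $\mathbb EF_N=\delta^2\,\mathbb Eu_N^2$.*

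The proof is in Appendix C. The quantity $n-w_n/\pi_n$ is known in auction theory as the virtual value [17].

For a geometric lifetime of large mean $\bar N$, the optimum keeps the coupling off for one mean lifetime and constant afterwards. It yields $(2/e)\delta^2\bar N^2\approx0.736\,\delta^2\bar N^2$ to leading order. Ramsey interrogations of period $x\bar N$ (cf. Ref. [18]) yield the coefficient $x^2/(e^x-1)<0.648$.

*"Global" optimization algorithm*

1. From the distribution of $N$, compute $u_n$ and check that it is nondecreasing.
2. Set $r_n=\delta(n-u_n)$ and obtain the angles from Eq. (11).
3. Run the exchange protocol until the experiment ends.

*"Local" optimization* – We now require a single protocol that performs well for every $N$. This is the relevant task when the record is used while monitoring continues. Our main result is the following.

**Theorem 3.** *(a) The exchange protocol with $\cos\alpha_n=n/(n+1)$ has*

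$$F_n=\frac{\delta^2}{4}\,n(n+2)\qquad\text{for every }n.\tag{13}$$

*(b) If a protocol has $Q_n\ge\delta^2n(n+2)/4$ for every $n$, then equality holds for every $n$.*

*(c) Every protocol has $\liminf_{n\to\infty}Q_n/(\delta n)^2\le1/4$.*

*(d) Every measure-and-reset protocol has*

$$\liminf_{n\to\infty}\frac{F_n}{(\delta n)^2}\le c_*:=\max_{x>0}\frac{(1-e^{-x})^2}{2x}<0.204 .$$

A *measure-and-reset* protocol is a succession of interrogations. Each starts from a fresh state of sensor and memory and is read out only at its end. Its length and settings are chosen when it starts, possibly adaptively or at random. This class includes adaptive Ramsey sequences and doubling schedules.

Part (a) is Theorem 2 with $r_n=n\delta/2$, for which $\Phi_n-\Phi_{n-1}=\delta^2(2n+1)/4$. The other parts are proved in Appendix C. Equation (12) also explains the constant. If the sensor retains $r_n=xn\delta$, the total information is about $x\delta^2n^2$, of which $x^2\delta^2n^2$ is still in the sensor. The difference is largest at $x=1/2$.

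*"Local" optimization algorithm*

1. Prepare $|0\rangle$ and apply the offset $-\omega_0\hat X$.
2. At step $n$, apply the exchange with $\cos\alpha_n=n/(n+1)$ and record $m_n=\pm1$.
3. At any time, report

$$\omega_{\rm est}=\omega_0+\frac{2}{\delta\,n(n+2)}\sum_{k=1}^n\sqrt{2k+1}\;m_k .$$

The correction to $\omega_0$ is the total score divided by $F_n$. The estimator is therefore locally unbiased, with variance exactly $1/F_n$ at $\omega_0$. No sampling of trajectories is needed.

For the toy model with $\Delta t=1$, Eq. (13) reads $F_n=n(n+2)$, so $F_{20}=440$. By Proposition 1(a), the advantage over Eq. (5) at any fixed $s$ grows at least linearly in $n$. For $L$ spins with $\hat X=\sum_i\hat\sigma_x^{(i)}$, the effective qubit consists of two Greenberger–Horne–Zeilinger states and $F_n=L^2n(n+2)\Delta t^2$. This is Heisenberg scaling in both size and time.

*Implementation and noise* – So far we have used instantaneous gates, a given working point and a noiseless sensor. Each assumption can be relaxed separately, as proved in Appendices D and E.

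**Theorem 4.** *(a) Add the offset $-\omega_0\hat\sigma_x$ to Eq. (1), use a constant rate $\Gamma_n$ during collision $n$, and read the ancilla as in Eq. (9). There are rates $\Gamma_n\sim2/(n\Delta t)$ for which $F_n\ge(n\Delta t)^2$ for every $n$.*

*(b) In the toy model, suppose only that $|\omega|\le\pi/(4\Delta t)$. For each $\eta>0$, a fixed finite number of pilot qubits exposed to the same drive can set the offsets of arbitrarily many sensors. For every such $\omega$, each sensor then adds to the pilots' record an FI with $\liminf F_n/(\delta n)^2\ge(1-\eta)/4$.*

*(c) Let each step instead apply a finite-dimensional channel with differentiable Kraus operators $\Lambda_j(\omega)$, with noiseless memory and controls between steps. Redefine*

$$\delta=2\min_{A\in\mathcal S}\Big\|\,i\sum_j\Lambda_j^\dagger\dot\Lambda_j-A\Big\|,\tag{14}$$

*where $\mathcal S$ is the set of Hermitian elements of $\mathrm{span}\{\Lambda_i^\dagger\Lambda_j\}$. If $\delta>0$, Eq. (13) is attainable and Theorem 3(c) holds.*

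For such channels, the optimum at a known $N$ is $\delta^2N^2+o(N^2)$ [2,3]. Requiring good performance at all times thus costs exactly a factor of four whenever Heisenberg scaling is possible.

*Conclusions* – We have determined which biased trajectory ensembles a sensor can generate and which FI curves it can follow. Every attainable curve is reached by a scheduled exchange interaction with a fixed readout basis. For a noiseless sensor at its working point, time-correlated biases, feedback and decoders therefore bring no further gain. The largest fraction of the Heisenberg limit that a record can sustain is $1/4$, which lies beyond the reach of measure-and-reset protocols.

These results concern the FI of the ancillas, as in Ref. [13], and exclude an additional measurement of the sensor after the run has stopped. Two questions remain open: the best sustained fraction for a single sensor with neither a working point nor pilots, and the corresponding limit for the single-shot Bayesian error.

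## Appendix A: Limitations of the tilted ensembles

Write $X,Y,Z$ for the Pauli matrices, with $Z|0\rangle=|0\rangle$. Put

$$\alpha=\sqrt{\Gamma\Delta t},\quad\Omega=\sqrt{\omega^2\Delta t^2+\alpha^2/4},\quad u=\frac{\omega\Delta t}{\Omega},\quad v=\frac{\alpha}{2\Omega}.$$

Let $c_1,s_1$ be the cosine and sine of $\alpha/2$, and $c_2,s_2$ those of $\Omega$. We have $\hat S=(X\otimes X+Y\otimes Y)/2$. In Eq. (1), the term $X\otimes X$ commutes with the other two, which anticommute with each other. Exponentiating gives

$$K_0=c_1c_2-ic_1s_2uX+s_1s_2vZ,\qquad K_1=-s_1s_2u-is_1c_2X+c_1s_2vY .$$

**Proof of Proposition 1(a).** We first show that the products $K_iK_j$ span all $2\times2$ matrices. Here $\alpha=1$, $v^2=1/401$ and $\Omega\in(3\pi,4\pi)$, so $s_2\ne0$ and $\mathrm{Tr}K_1\ne0$. Let $\vec k_0,\vec k_1$ be the Pauli vectors of $K_0,K_1$. Since $s_1v<c_1u$,

$$(\vec k_0\times\vec k_1)\cdot(\vec k_0\times\vec k_1)=s_2^2v^2\big(s_1^2c_1^2s_2^2v^2-s_1^4c_2^2-c_1^4s_2^2u^2\big)<0 .$$

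Hence $\hat1,K_0,K_1,[K_0,K_1]$ form a basis. The matrix $A=s_1s_2uK_0+c_1c_2K_1$ is traceless, and

$$\det A=c_1^2s_1^2(1-s_2^2v^2)^2-v^2s_2^2(c_1^4c_2^2+s_1^4s_2^2u^2)>0.17-\tfrac1{401}>0 .$$

By the Cayley–Hamilton theorem, the products $A^2$, $K_1^2$ and $AK_1+K_1A$ successively put $\hat1$, $K_1$ and $A$ in the span. The commutator lies there too, which proves the claim. By compactness, the channel $\mathcal E=\sum_mK_m\cdot K_m^\dagger$ obeys $\mathcal E^2(\rho)\ge c\,(\mathrm{Tr}\rho)\hat1$ for all $\rho\ge0$ and some $c>0$. So does its dual.

Let $\lambda_n(m)=e^{-sb_nm}$, $G_N=\hat1$ and $G_{n-1}^2=\sum_m\lambda_n(m)K_m^\dagger G_n^2K_m$, all evaluated at $\omega_0$. Then

$$e^{-|s|}\|G_n^{-2}\|^{-1}\le G_{n-1}^2\le e^{|s|}\|G_n^2\|,\qquad ce^{-2|s|}\,\mathrm{Tr}G_{n}^2\le G_{n-2}^2\le e^{2|s|}\,\mathrm{Tr}G_{n}^2 .$$

The $G_n$ thus have uniformly bounded condition numbers, and neighbouring ones have comparable norms.

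Keeping the $G_n$ fixed, define $L_m^n(\omega)=\sqrt{\lambda_n(m)}\,G_nK_m(\omega)G_{n-1}^{-1}$ and $V_n=\sum_mL_m^n\otimes|m\rangle$. The derivatives $\dot V_n$ are uniformly bounded. At $\omega_0$, the $L_m^n$ define channels $\mathcal T_n$ with

$$\mathcal T_{n+1}\mathcal T_n(\rho)\ge c'(\mathrm{Tr}\rho)\hat1 ,$$

where $c'>0$ depends only on $s$. Subtracting the right side leaves a positive map that multiplies traces by $1-2c'$. Two steps therefore contract the trace norm of traceless Hermitian matrices by that factor.

Let $\Psi(\omega)=V_N\cdots V_1G_0\psi_0/\|G_0\psi_0\|$. Normalizing this vector and measuring the ancillas gives Eq. (5) for every $\omega$. Write $\dot\Psi=\sum_j\chi_j$, where the derivative in $\chi_j$ acts on $V_j$. The FI is at most

$$4\sum_{i,j}\big(\langle\chi_i|\chi_j\rangle-\langle\chi_i|\Psi\rangle\langle\Psi|\chi_j\rangle\big).$$

The diagonal terms are uniformly bounded. Let $\rho_j$ be the reduced sensor state after $j$ steps, and $B_j=\sum_m\dot L_m^j\rho_{j-1}L_m^{j\dagger}$. A term with $i>j$ equals

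$$\mathrm{Tr}\big[\dot V_i^\dagger V_i\;\mathcal T_{i-1}\cdots\mathcal T_{j+1}\big(B_j-\rho_j\mathrm{Tr}B_j\big)\big].$$

The argument of the channels is bounded and traceless. Applying the contraction to its Hermitian and anti-Hermitian parts shows that the term decays exponentially in $i-j$. The sum is thus at most $C(s)N$. ∎

**Proof of Proposition 1(b).** Take $N=1$ and the initial state $|0\rangle$. The probability of $m=1$ is

$$p=s_1^2s_2^2u^2+(c_1s_2v-s_1c_2)^2,$$

which is analytic with a double zero at $\omega=0$. For small $\omega_0\ne0$, choose $s$ so that both tilted probabilities equal $1/2$. The tilted FI is then $\dot p^2/[4p^2(1-p)^2]\sim\omega_0^{-2}$. This exceeds $\delta^2=4$ when $\omega_0$ is small enough. ∎

## Appendix B: Information stored in the sensor

Let $q_n^2$, with $q_n\ge0$, be the QFI of the pure conditional state of sensor and memory after $n$ outcomes. The measurement step in the next lemma is the known inequality for selective measurements [19].

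**Lemma 1.** *Every protocol satisfies $\mathbb E_{n-1}(\xi_n^2+q_n^2)\le(q_{n-1}+\delta)^2$.*

**Proof.** The number $q_{n-1}/2$ is the norm of the component of $\dot\psi$ orthogonal to the conditional state $\psi$. By Eq. (2), $\chi=U\psi$ has derivative $U(\dot\psi-ih\psi)$. Choosing the phase so that $\langle\chi|\dot\chi\rangle=0$, we obtain $2\|\dot\chi\|\le q_{n-1}+\delta$.

Write $\langle m|\chi\rangle=\sqrt{p_m}\,\psi_m$ with $\psi_m$ normalized. Since $\mathrm{Re}\langle\psi_m|\dot\psi_m\rangle=0$,

$$4\|\dot\chi\|^2\ge\sum_{m:\,p_m>0}p_m\big[(\dot p_m/p_m)^2+4\|\dot\psi_m\|^2\big]\ge\mathbb E_{n-1}(\xi_n^2+q_n^2).\qquad∎$$

If a protocol generates the target, backward induction from $q_N\ge0=R_N$ gives $q_n\ge R_n$ for all $n$. Since $q_0=0$, this proves necessity in Theorem 1.

The next lemma uses the freedom of purification [20] to refine the iterative bound of Ref. [3]. That bound has the square root of the total information in its cross term. Ours has only the part still accessible from the sensor side. We call everything except the departed ancillas the *interior*.

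**Lemma 2.** *Suppose each step is an isometry $V$ from the interior to the new interior and one ancilla, with $\|V^\dagger\dot V\|\le\delta/2$ and $4\|\dot V\|^2\le a$. Then there are $z_n\ge0$, with $z_0=0$, such that*

$$Q_n+z_n^2\le\sum_{k=0}^{n-1}(2\delta z_k+a).\tag{B1}$$

**Proof.** Let $\Psi_n$ be the global pure state and $J_n=4\|\dot\Psi_n\|^2$. The vectors $-iA\Psi_n$, with $A$ Hermitian on the interior, form a real subspace. Let $-iA_n\Psi_n$ be the projection of $\dot\Psi_n$ onto it for the inner product $\mathrm{Re}\langle\cdot|\cdot\rangle$, and put $z_n=2\|A_n\Psi_n\|$.

The state $e^{i\epsilon A_n}\Psi_n$ has the same ancilla marginal as $\Psi_n$, and its derivative has squared norm $(J_n-z_n^2)/4$. Hence $Q_n\le J_n-z_n^2$.

The operator $h=iV^\dagger\dot V$ is Hermitian and acts on the interior, so $-ih\Psi_n$ lies in the subspace. Only the projection of $\dot\Psi_n$ then enters the cross term in

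$$J_{n+1}=J_n+8\,\mathrm{Re}\langle\dot\Psi_n|(-ih)\Psi_n\rangle+4\|\dot V\Psi_n\|^2\le J_n+2\delta z_n+a .$$

Summing from $J_0=0$ proves the claim. ∎

By Eq. (2), every protocol satisfies Lemma 2 with $a=\delta^2$. Assume (i) of Theorem 2 and define $r_n$ successively by Eq. (12). If $r_k\ge z_k$ for all $k<n$, Eq. (B1) gives

$$\sum_{k<n}(2\delta r_k+\delta^2)-\Phi_n\ge z_n^2 .$$

So $r_n$ exists and $r_n\ge z_n$. This proves (ii).

## Appendix C: Optimality of the schedules

**Proof of Corollary 1.** Set $\delta=1$ and apply Theorem 2 with $\Phi_n=Q_n$. Equation (10) gives $r_n\le r_{n-1}+1$, so $y_n=n-r_n\in[0,n]$. Equation (12) becomes $Q_n=2ny_n-y_n^2-2\sum_{k<n}y_k$. All sums converge absolutely because $\mathbb EN^2<\infty$, and

$$\mathbb EQ_N=\sum_n\big[2(n\pi_n-w_n)y_n-\pi_ny_n^2\big].$$

Each term is maximized over $y_n\ge0$ at $u_n$, with value $\pi_nu_n^2$. If $u_n$ is nondecreasing, $r_n=n-u_n$ obeys $0\le r_n\le r_{n-1}+1$. It then defines a nondecreasing $\Phi_n$ through Eq. (10), which Theorem 2 attains. ∎

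**Proof of Theorem 3(b).** Again set $\delta=1$ and $\Phi_n=Q_n$. Put $g_n=Q_n-n(n+2)/4\ge0$ and $D_n=\sum_{k<n}(k-2r_k)$. Equation (12) gives

$$r_n^2=n^2/4-D_n-g_n .$$

By induction, $D_n\ge0$ and $r_n\le n/2$. Also $D_n\le n^2/4$. Using $1-\sqrt{1-x}\ge x/2+x^2/8$ on $[0,1]$, we find for $n\ge1$

$$D_{n+1}\ge D_n+n-\sqrt{n^2-4D_n}\ge\frac{n+2}{n}D_n+\frac{2D_n^2}{n^3}.$$

Thus $d_n=D_n/[n(n+1)]$ obeys $d_{n+1}\ge d_n+d_n^2/n$. If some $g_l>0$, then $d_{l+1}>0$, and $d_n$ diverges with the harmonic series. This contradicts $d_n\le1/4$. ∎

**Proof of Theorem 3(c).** We use only Eq. (B1), with any $a\ge\delta^2$. Call its right side $B_n$. Since $z_n^2\le B_n$, we have $\sqrt{B_{n+1}}\le\sqrt{B_n}+\sqrt a$, so $b=\limsup B_n/n^2$ is finite.

Put $c=\liminf Q_n/n^2$ and $y=\sqrt{b-c}$. Equation (B1) gives $\limsup z_n/n\le y$. Inserting this in the sum defining $B_n$ gives $b\le\delta y$. Hence

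$$c=b-y^2\le\delta y-y^2\le\delta^2/4 .\qquad∎$$

**Proof of Theorem 3(d).** Let $T_0=0$, let $T_1<T_2<\cdots$ be the readout steps, and include all random choices in the record. The score $\xi_n$ vanishes unless $n=T_k$. There its conditional variance is at most $\delta^2(T_k-T_{k-1})^2$, by the Heisenberg limit. For $k\ge2$, the definition of $c_*$ gives $(1-T_{k-1}/T_k)^2\le2c_*\ln(T_k/T_{k-1})$. Therefore

$$\sum_{n\le M}\frac{F_n-F_{n-1}}{n^2}\le\delta^2\,\mathbb E\sum_{k\ge1:\,T_k\le M}\Big(1-\frac{T_{k-1}}{T_k}\Big)^2\le\delta^2(1+2c_*\ln M).$$

If $F_n\ge c\,\delta^2n^2$ for all large $n$, summation by parts bounds the left side below by $2c\,\delta^2\ln M-O(1)$. Hence $c\le c_*$. The maximum defining $c_*$ occurs where $e^x=1+2x$, at $x\approx1.256$, and $c_*\approx0.2036$. ∎

## Appendix D: Finite coupling and unknown working point

**Proof of Theorem 4(a).** Let $\alpha=\sqrt{\Gamma_n\Delta t}$, and let $\tau\in[0,1]$ be the elapsed fraction of the collision. Starting from $|\psi[r]\rangle|0\rangle$, the joint state is, to first order,

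$$|00\rangle-\tfrac i2\epsilon x|10\rangle-\tfrac12\epsilon y|01\rangle,\qquad\frac{d}{d\tau}(x+iy)=\delta+i\alpha(x+iy).$$

Writing $\mathrm{sinc}\,\alpha=\sin\alpha/\alpha$, the solution at $\tau=1$ is

$$x+iy=re^{i\alpha}+\delta e^{i\alpha/2}\,\mathrm{sinc}(\alpha/2).$$

The readout has score $my$ and leaves the sensor in $|\psi[x]\rangle$. To pass from $r=(n-1)\delta/2$ to $x=n\delta/2$, we need

$$(n-1)(1-\cos\alpha)+2(1-\mathrm{sinc}\,\alpha)=1 .$$

The left side increases from $0$ to $2n$ on $[0,\pi]$, so there is a unique root $\alpha_n$ there, with $\alpha_n^2\sim2/n$. On this interval,

$$\mathrm{sinc}^2(\alpha/2)\ge\mathrm{sinc}\,\alpha\ge\cos^2(\alpha/2).$$

The second inequality gives $1-\cos\alpha\ge2(1-\mathrm{sinc}\,\alpha)$, and hence $\mathrm{sinc}\,\alpha_n\ge1-1/(2n)$. The first then gives

$$\frac{4y^2}{\delta^2}=(n-1)^2+4(n-1)\,\mathrm{sinc}\,\alpha_n+4\,\mathrm{sinc}^2\frac{\alpha_n}2-n^2\ge2n-1 .$$

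Summing yields $F_n\ge\delta^2n^2/4=(n\Delta t)^2$. ∎

**Lemma 3.** *In the toy model, run the protocol of Theorem 3(a) with arbitrary fixed offsets $\omega_k$, and put $\theta_k=(\omega-\omega_k)\Delta t$. At the true value $\omega$, for every integer $0\le l<n$,*

$$F_n-F_{n-1}\ge\frac{\delta^2}{4}(2n+1)\Big[1-\frac{4l}{n}-\frac4n\sum_{k=l+1}^nk|\theta_k|\Big]_+^2 .$$

**Proof.** All operators are real in the basis $\{|0\rangle,-i|1\rangle\}$. Write the conditional state just before exchange $n$ as $(\cos\frac\phi2,\sin\frac\phi2)$, and let $q=\partial_\omega\phi$. Free evolution adds $2\theta_n$ to $\phi$ and $\delta$ to $q$. Outcome $m$ has probability $p_m=(1+m\sin\alpha_n\sin\phi)/2$, and it multiplies $q$ by $\det M_m/p_m=\cos\alpha_n/(2p_m)$.

The mean $\mu_n=\mathbb Eq$ therefore obeys $\mu_n=\frac{n-1}{n}\mu_{n-1}+\delta$, so $\mu_n=(n+1)\delta/2$. Lemma 1 and the triangle inequality give $\mathbb Eq^2\le n^2\delta^2$.

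Put $e_n^2=\mathbb E\sin^2\frac\phi2$. Exchange $n$ multiplies this mean excited population by $\cos^2\alpha_n$, and a rotation by $\theta$ changes $|\sin\frac\phi2|$ by at most $|\theta|$. Thus

$$ne_n\le(n-1)e_{n-1}+n|\theta_n|,\qquad\text{and so}\qquad ne_n\le l+\sum_{k=l+1}^nk|\theta_k| .$$

The conditional FI of outcome $n$ is at least $q^2\sin^2\alpha_n\cos^2\phi$. Hence $F_n-F_{n-1}\ge\sin^2\alpha_n\,(\mathbb E[q\cos\phi])^2$. By the Cauchy–Schwarz inequality,

$$\mathbb E[q\cos\phi]=\mu_n-2\,\mathbb E\big[q\sin^2\tfrac\phi2\big]\ge\mu_n-2n\delta e_n\ge\mu_n(1-4e_n).$$

The claim follows from $\mu_n^2\sin^2\alpha_n=\delta^2(2n+1)/4$. ∎

**Proof of Theorem 4(b).** The pilots run the standard phase estimation scheme of Ref. [21] afresh in each block of steps $2^j<k\le2^{j+1}$, with $j\ge3$. For $i=0,\dots,j-3$, each of $\nu$ pilots performs $i+1$ Ramsey runs of $2^{j-3-i}$ steps in each of two quadratures. This takes at most $2^j$ steps.

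Fix $0<\kappa<\pi/3$. If both quadratures of the phase $\varphi_i=2^{j-2-i}\omega\Delta t$ are estimated within $\kappa/3$, then $\varphi_i$ is known within $\kappa$ modulo $2\pi$. By Hoeffding's inequality, this fails with probability at most $4e^{-\nu(i+1)\kappa^2/18}$. Choose $\nu$, independently of $j$, so that these probabilities sum to at most $\kappa$.

When no estimate fails, the shortest run is unambiguous because $|2\omega\Delta t|\le\pi/2$. Each doubling is then unambiguous because $3\kappa<\pi$. The block thus determines $\omega\Delta t$ within $4\kappa/2^j$. We use this estimate as the offset in the next block, where $k|\theta_k|\le16\kappa$.

Fix an integer $K$ and take $l=\lfloor n/2^K\rfloor$. Steps $l+1,\dots,n$ meet at most $K+1$ blocks. Given the pilots' record, the offsets are fixed and the sensors are independent. By the chain rule for the FI and Lemma 3, each sensor contributes, for all large $n$,

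$$F_n-F_{n-1}\ge\frac{\delta^2}4(2n+1)\,\big[1-(K+1)\kappa\big]\,\big[1-2^{2-K}-64\kappa\big]_+^2 .$$

Taking $K$ large and then $\kappa$ small proves the claim. ∎

## Appendix E: Noisy sensors

**Proof of Theorem 4(c).** Put $h=i\sum_j\Lambda_j^\dagger\dot\Lambda_j$. Write the minimizer in Eq. (14) as $A=\sum_{ij}\zeta_{ij}\Lambda_i^\dagger\Lambda_j$, with $\zeta$ Hermitian. Mixing the Kraus operators by $e^{i\epsilon\zeta}$ leaves the channel unchanged and replaces $h$ by $h-A$, whose norm is $\delta/2$. Count the environment of the channel as part of the interior. Lemma 2 then holds with a finite $a\ge\delta^2$, and the proof of Theorem 3(c) applies unchanged.

For attainability we use the error-correcting code of Ref. [2], whose derivation we recall. By duality of the operator and trace norms, there is a Hermitian $C$ orthogonal to $\mathcal S$ with $\|C\|_1=2$ and $\mathrm{Tr}(Ch)=\delta$. Since $\hat1\in\mathcal S$, we can write $C=\rho_+-\rho_-$ with density matrices $\rho_\pm$.

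Purify $\rho_\pm$ on orthogonal subspaces of the memory, and let $\Pi$ project onto the span of the two purifications. Then $\Pi\Lambda_i^\dagger\Lambda_j\Pi\propto\Pi$ at $\omega_0$. After a constant unitary mixing of the Kraus operators, these products vanish for $i\ne j$ and equal $\lambda_j\Pi$ for $i=j$.

Use the recovery operators $\Pi\Lambda_j^\dagger(\omega_0)/\sqrt{\lambda_j}$ for $\lambda_j>0$, and send the remaining subspace to a fixed code state. The corrected step acts on the code as

$$\rho\mapsto\rho-i\epsilon[\Pi h\Pi,\rho]+o(\epsilon).$$

The two eigenvalues of $\Pi h\Pi$ on the code differ by $\mathrm{Tr}(Ch)=\delta$, so this step agrees with $W$ to first order. The exchange protocol on the encoded qubit therefore has the same probabilities and scores as before, and it attains Eq. (13). ∎
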